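\documentclass[10pt,prd,aps,twocolumn,nofootinbib,notitlepage]{revtex4-2}
\usepackage{amssymb,amsmath,slashed}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\begin{document}

\title{Weak radiative hyperon decays with three parameters:\\ $W$ exchange plus unitarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that three real parameters describe all ten measured observables of the weak radiative decays of spin-1/2 hyperons. The real parts of the amplitudes are attributed to two $W$-exchange transitions between scalar and axial diquarks. The imaginary parts follow from pion rescattering, with nothing adjusted. We obtain $\chi^2/\mathrm{d.o.f.}=5.0/7=0.72$, compared with $0.98$ in a recent eight-parameter broken-$SU(3)$ fit to the same data. Hara's theorem is respected, and the symmetry-breaking parameter is about $1/3$. The two $\Xi^0$ modes alone fix the parameters and predict the other six observables, including $\alpha_\gamma(\Sigma^+\to p\gamma)=-0.75(4)$. We find $\alpha_\gamma(\Xi^-\to\Sigma^-\gamma)=+0.14(7)$. The value $-0.72$ favored by the eight-parameter fit conflicts with the absorptive amplitude, whatever the real part may be.
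\end{abstract}

\maketitle

\noindent{\bf \textit{Introduction} }
The BESIII Collaboration has now studied four weak radiative hyperon decays~\cite{BESL,BESS,BESXL,BESXS}. For $\Lambda\to n\gamma$ it found~\cite{BESL}
\begin{align}
{\cal B}(\Lambda\to n\gamma)&=(0.832\pm0.038\pm0.054)\times10^{-3},\notag\\
\alpha_\gamma(\Lambda\to n\gamma)&=-0.16\pm0.10\pm0.05 .
\end{align}
The data now show a clear pattern. The asymmetries of $\Sigma^+\to p\gamma$, $\Xi^0\to\Lambda\gamma$ and $\Xi^0\to\Sigma^0\gamma$ all lie near $-0.7$, that of $\Lambda\to n\gamma$ is small, and $\Xi^-\to\Sigma^-\gamma$ is an order of magnitude rarer than the other modes~\cite{PDG}.

Each decay has a parity-conserving amplitude $a$ and a parity-violating amplitude $b$, both with the dimension of mass:
\begin{align}
{\cal M}&=eG_F\,\bar u_f\,\slashed\epsilon\slashed k\,(a+b\gamma_5)\,u_i,\label{def}\\
\Gamma&=\frac{e^2G_F^2k^3}{\pi}\left(|a|^2+|b|^2\right),\quad
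\alpha_\gamma=\frac{2\,{\rm Re}(a^*b)}{|a|^2+|b|^2},\notag
\end{align}
where $k=(M_i^2-M_f^2)/2M_i$ is the photon energy. By Hara's theorem~\cite{Hara}, $b$ vanishes for the two charged modes in the $SU(3)$ limit. The large $\Sigma^+$ asymmetry has therefore been a puzzle for decades.

Earlier work has followed two main lines. The first treats the process $su\to ud\gamma$ in quark or pole models~\cite{Gavela,Verma,Zen97,Zen06,Dubovik,Niu}. Gavela \textit{et al.}~\cite{Gavela} obtained a large $\Sigma^+$ asymmetry from negative-parity poles. \.Zenczykowski gave the general diquark decomposition, without fitting it~\cite{Zen97}, and later a semiquantitative description with real amplitudes~\cite{Zen06}. The second line computes pion loops, from unitarity~\cite{Farrar,Kogan,Singer,HTV} or in chiral perturbation theory ($\chi$PT)~\cite{JLMS,Neufeld,Shi}. The covariant calculation of Shi \textit{et al.}~\cite{Shi} describes four modes, including $\Lambda\to n\gamma$, but leaves ${\rm Re}\,a$ free in each and gives $\alpha_\gamma(\Sigma^+\to p\gamma)\simeq-0.3$. Recent reviews conclude that none of these approaches accounts for all the data~\cite{Review,Review2}.

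Chen \textit{et al.}~\cite{Chen} have since fitted all ten observables with eight real parameters in broken $SU(3)$, obtaining $\chi^2/\mathrm{d.o.f.}=0.98$. Their six reduced amplitudes are an invertible linear transform of the six channel amplitudes, and the five measured rates are simply returned by the fit. The breaking coefficients are $1.7$ to $5.6$ times the reference ones, and imaginary parts are omitted.

In this Letter we join the two lines. We impose the diquark structure on the real parts of both $a$ and $b$, and take the imaginary parts from unitarity. Each ingredient is known. The new result is that their combination is a quantitative description of every measured rate and asymmetry with three parameters. It is a phenomenological description rather than a derivation from QCD, and the data test it in seven independent ways.

\medskip
\noindent{\bf \textit{Diquark and rescattering amplitudes} }
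We neglect $CP$ violation and begin with the real parts, $R=({\rm Re}\,a,{\rm Re}\,b)$. Write $[qq']=(qq'-q'q)/\sqrt2$ and $\{qq'\}=(qq'+q'q)/\sqrt2$. In a ground-state baryon these pairs have spin 0 and spin 1, respectively. We make two assumptions.

(i) $R$ is the matrix element of a two-quark operator $us\to ud\gamma$ between $SU(6)$ wave functions, with the third quark a spectator. The operator may depend on $m_s$ in any way.

(ii) The transition $\{us\}\to\{ud\}\gamma$ is negligible. The motivation is that the $V-A$ vertex couples only to the flavor-antisymmetric pair in a baryon~\cite{KPW}, and one side of the vertex adjoins an external baryon whether the photon is emitted before or after it. Model calculations support this~\cite{Zen97}.

The baryon states are $(\phi_A\chi_A+\phi_S\chi_S)/\sqrt2$, where $\chi_A$ and $\chi_S$ couple the first two quarks to spin 0 and 1. For the proton,
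\begin{equation}
\phi_A=[ud]u,\qquad \phi_S=\frac{\{ud\}u-\sqrt2\,uud}{\sqrt3}.
\end{equation}
The other states follow by isospin and $U$-spin lowering. Let $(c_i,d_i)$ be the coefficients of $[us]q$ in $\phi_A$ and $\{us\}q$ in $\phi_S$ for the initial baryon:
\begin{align}
\Sigma^+&:\left(1,\tfrac1{\sqrt3}\right),&
\Sigma^0&:\left(\tfrac1{\sqrt2},\tfrac1{\sqrt6}\right),\notag\\
\Lambda&:\left(\tfrac1{\sqrt6},-\tfrac1{\sqrt2}\right),&
\Xi^0&:\left(1,-\tfrac1{\sqrt3}\right).
\end{align}
The $\Xi^-$ contains no $us$ pair. The coefficients $(c_f,d_f)$ of $[ud]q$ and $\{ud\}q$ in the final baryon are
\begin{align}
p&:\left(1,\tfrac1{\sqrt3}\right),&
n&:\left(1,-\tfrac1{\sqrt3}\right),\notag\\
\Lambda&:\left(\sqrt{\tfrac23},0\right),&
\Sigma^0&:\left(0,-\sqrt{\tfrac23}\right).
\end{align}
A $0\to0$ transition cannot emit a real photon, so $[us]\to[ud]\gamma$ is absent. Only $[us]\to\{ud\}\gamma$ and $\{us\}\to[ud]\gamma$ remain. Their spin and space matrix elements are common to all channels and define two real vectors, $X=(X_a,X_b)$ and $Y=(Y_a,Y_b)$, which we normalize by
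\begin{equation}
R=\sqrt{\tfrac32}\,\left(c_id_f\,X-d_ic_f\,Y\right).
\label{R}
\end{equation}
The results are listed in Table~\ref{tab:amp}. Up to phase conventions, the weights agree with those of Refs.~\cite{Zen97,Zen06}. Eliminating $X$ and $Y$ gives $R_{\Xi^-\Sigma^-}=0$ and
\begin{align}
\sqrt2\,R_{\Sigma^+p}&=-R_{\Xi^0\Sigma^0}-\sqrt3\,R_{\Xi^0\Lambda},\notag\\
2\sqrt3\,R_{\Lambda n}&=R_{\Xi^0\Sigma^0}+3\sqrt3\,R_{\Xi^0\Lambda},\notag\\
2\,R_{\Sigma^0n}&=R_{\Xi^0\Sigma^0}-\sqrt3\,R_{\Xi^0\Lambda}.
\label{sum}
\end{align}

Hara's theorem is the statement that $X_b-Y_b$ vanishes with the strange-quark mass splitting $\Delta$. In that limit the table reduces to the single parity-violating coupling allowed by $SU(3)$ and $CP$~\cite{JLMS,Shi}.

The leading parity-conserving term has the same flavor pattern. With a common splitting, the two orderings of the ground-state poles have denominators $\pm\Delta$. They add up to $\langle f|[\hat\mu,H_W]|i\rangle/\Delta$, where $\hat\mu$ is the sum of the quark magnetic moments and $H_W$ turns $[us]$ into $[ud]$. The spectator drops out of the commutator. Since $\langle\{qq'\}|\hat\mu_z|[qq']\rangle=\mu_q-\mu_{q'}$, these poles give
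\begin{equation}
X_a\propto\frac{\mu_u-\mu_d}{\Delta},\qquad
Y_a\propto\frac{\mu_u-\mu_s}{\Delta},
\end{equation}
with the same constant. Hence both of the ratios
\begin{equation}
\varepsilon_a=\frac{X_a-Y_a}{X_a+Y_a},\qquad
\varepsilon_b=\frac{X_b-Y_b}{X_b+Y_b}
\end{equation}
are of first order in $SU(3)$ breaking. For $\Sigma^+\to p\gamma$,
\begin{equation}
\frac{{\rm Re}\,b}{{\rm Re}\,a}
=\frac{\varepsilon_b}{\varepsilon_a}\,\frac{X_b+Y_b}{X_a+Y_a}.
\end{equation}
Its asymmetry is thus not suppressed relative to those of the neutral modes.

\begin{table}[t]
\caption{Real parts $R$, and the constants $I$, $K$ (in MeV$^2$) and $\kappa$ (in $10^{-6}\,$MeV$^{-2}$) of Eq.~\eqref{obs}.}
\label{tab:amp}
\begin{ruledtabular}
\begin{tabular}{lcccc}
Channel & $R$ & $I$ & $K$ & $\kappa$\\
\hline
$\Sigma^+\to p\gamma$ & $(X-Y)/\sqrt2$ & $10.8$ & $-9.7$ & $5.480$\\
$\Lambda\to n\gamma$ & $(3Y-X)/\sqrt{12}$ & $88.6$ & $-19.0$ & $6.740$\\
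$\Sigma^0\to n\gamma$ & $-(X+Y)/2$ & $109.7$ & $70.1$ & $5.17\times10^{-9}$\\
$\Xi^0\to\Lambda\gamma$ & $Y/\sqrt3$ & $0$ & $0$ & $10.915$\\
$\Xi^0\to\Sigma^0\gamma$ & $-X$ & $0$ & $0$ & $2.769$\\
$\Xi^-\to\Sigma^-\gamma$ & $0$ & $75.1$ & $10.2$ & $1.642$
\end{tabular}
\end{ruledtabular}
\end{table}

We turn to the imaginary parts, which come from the on-shell chain $B_i\to B'\pi\to B_f\gamma$. The method is that of Refs.~\cite{Farrar,Kogan,HTV}. We derive one closed formula for all channels so that current nonleptonic data can be inserted directly.

In the rest frame of $B_i$, let $B'$ have mass $m$, energy $E$ and charge $e'$. Let the pion have mass $\mu$, energy $\omega$, momentum $\ell$ and charge $e_\pi$. The weak vertex is $G_Fm_{\pi^+}^2\bar u'(A-B\gamma_5)u_i$. With $s=A$ and $p=\ell B/(E+m)$,
\begin{align}
\Gamma(B_i\to B'\pi)&=\frac{G_F^2m_{\pi^+}^4\,\ell\,(E+m)}{4\pi M_i}\,(s^2+p^2),\notag\\
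\alpha_\pi&=\frac{2sp}{s^2+p^2}.
\label{NL}
\end{align}
We neglect the small strong phases in extracting $s$ and $p$.

For $B'\pi\to B_f\gamma$ we use the gauge-invariant Born amplitude, with pion coupling $g$ and the photon coupled to the charges. Let $\theta$ be the angle between the pion and the photon, and set $u=\omega-\ell\cos\theta$ and $v=M_i-u$. In Coulomb gauge the two baryon poles and the pion pole give, up to an overall phase, $eg\,\bar u_f\,T\gamma_5\,u'$ with
\begin{align}
T&=\frac{(e'+e_\pi)\slashed\epsilon\slashed k}{2M_ik}
+e'\,\frac{2p_\pi\!\cdot\epsilon-\slashed\epsilon\slashed k}{2kv}
-e_\pi\frac{p_\pi\!\cdot\epsilon}{ku}\notag\\
&=\frac Zk\left(\frac{u}{2M_i}\slashed\epsilon\slashed k-p_\pi\!\cdot\epsilon\right),
\qquad Z=\frac{e_\pi}{u}-\frac{e'}{v}.
\end{align}
Unitarity gives the absorptive part
\begin{equation}
\frac{eG_Fm_{\pi^+}^2\,g\,\ell}{8\pi M_i}\,
\bar u_f\left\langle T\gamma_5(\slashed p'+m)\right\rangle(A-B\gamma_5)u_i,
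\end{equation}
where $\langle\cdots\rangle$ is the average over the pion direction.

In the first term of $T$, the azimuthal average and $\slashed k^2=0$ replace $\slashed p'$ by $v\gamma^0$. In the second, $-p_\pi\!\cdot\epsilon\,\gamma_5(\slashed p'+m)$ averages to $\frac12\ell_\perp^2\slashed\epsilon\gamma_5$, with $\ell_\perp=\ell\sin\theta$. We then use $\gamma^0u_i=u_i$ and
\begin{align}
\bar u_f\slashed\epsilon\slashed k\,u_i&=M_+\,\bar u_f\slashed\epsilon\,u_i,\notag\\
\bar u_f\slashed\epsilon\slashed k\gamma_5u_i&=-M_-\,\bar u_f\slashed\epsilon\gamma_5u_i,
\end{align}
where $M_\pm=M_i\pm M_f$. Comparison with Eq.~\eqref{def} yields
\begin{equation}
{\rm Im}\,b=\sum_{B'\pi}C\,s\,J_S,\qquad
{\rm Im}\,a=-\sum_{B'\pi}C\,p\,J_P,
\label{Im}
\end{equation}
with $C=g\,m_{\pi^+}^2\ell/(16\pi M_ik)$ and
\begin{align}
J_S&=\left\langle Z\left[\frac{u(m+v)}{M_i}-\frac{\ell_\perp^2}{M_-}\right]\right\rangle,\notag\\
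J_P&=\frac{E+m}{\ell}\left\langle Z\left[\frac{u(m-v)}{M_i}+\frac{\ell_\perp^2}{M_+}\right]\right\rangle .
\end{align}
The polar averages are elementary:
\begin{align}
\lambda&\equiv\langle1/v\rangle=\frac1{2\ell}\ln\frac{E+\ell}{E-\ell},\notag\\
L_\pi&\equiv\langle\ell_\perp^2/u\rangle=\omega-\frac{\mu^2}{2\ell}\ln\frac{\omega+\ell}{\omega-\ell},\notag\\
L_B&\equiv\langle\ell_\perp^2/v\rangle=E-m^2\lambda .
\end{align}
With $\rho=m(M_i\lambda-1)$ we obtain
\begin{align}
J_S={}&e_\pi\left[\frac{E+m}{M_i}-\frac{L_\pi}{M_-}\right]
-e'\left[\frac{\rho+\omega}{M_i}-\frac{L_B}{M_-}\right],\notag\\
J_P={}&\frac{E+m}{\ell}\bigg\{e_\pi\left[\frac{m-E}{M_i}+\frac{L_\pi}{M_+}\right]\notag\\
&\qquad\qquad-e'\left[\frac{\rho-\omega}{M_i}+\frac{L_B}{M_+}\right]\bigg\}.
\label{J}
\end{align}

\begin{table*}[t]
\caption{Absorptive parts from Eqs.~\eqref{NL}, \eqref{Im} and \eqref{J}. The quantities $\ell$, $C$, ${\rm Im}\,a$ and ${\rm Im}\,b$ are in MeV. Nonleptonic data are from Ref.~\cite{PDG}, except for the BESIII $\Sigma^+$ branching fractions quoted in Ref.~\cite{Chen}.}
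\label{tab:abs}
\begin{ruledtabular}
\begin{tabular}{llcccccccccc}
Channel & $B'\pi$ & ${\cal B}(B'\pi)$ & $\alpha_\pi$ & $\ell$ & $s$ & $p$ & $C$ & $J_S$ & $J_P$ & ${\rm Im}\,a$ & ${\rm Im}\,b$\\
\hline
$\Sigma^+\to p\gamma$ & $n\pi^+$ & $0.4987$ & $0.0489$ & $185.0$ & $0.045$ & $1.837$ & $4.895$ & $1.131$ & $0.406$ & $-3.65$ & $0.25$\\
 & $p\pi^0$ & $0.4979$ & $-0.982$ & $189.0$ & $-1.401$ & $1.157$ & $3.533$ & $-0.300$ & $-0.211$ & $0.86$ & $1.48$\\
$\Lambda\to n\gamma$ & $p\pi^-$ & $0.641$ & $0.747$ & $100.6$ & $1.388$ & $0.623$ & $3.928$ & $-1.717$ & $-0.415$ & $1.02$ & $-9.36$\\
$\Sigma^0\to n\gamma$ & $p\pi^-$ & -- & -- & $189.6$ & $-1.401$ & $1.157$ & $4.966$ & $-1.416$ & $-0.619$ & $3.56$ & $9.85$\\
$\Xi^-\to\Sigma^-\gamma$ & $\Lambda\pi^-$ & $0.9989$ & $-0.390$ & $139.5$ & $1.992$ & $-0.404$ & $3.959$ & $-1.097$ & $-0.368$ & $-0.59$ & $-8.65$
\end{tabular}
\end{ruledtabular}
\end{table*}

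The numerical values are given in Table~\ref{tab:abs}. We use the masses of Ref.~\cite{PDG} and the lifetimes $0.8018$, $2.617$, $2.90$ and $1.639$, in units of $10^{-10}\,$s, for $\Sigma^+$, $\Lambda$, $\Xi^0$ and $\Xi^-$. For $\Sigma^0$ we use $7.4(7)\times10^{-20}\,$s. The Goldberger--Treiman relation with $D=0.793$, $F=0.476$ and $f_\pi=92.4$~MeV, as in Ref.~\cite{Shi}, gives $g_{pn\pi}=18.24$, $g_{pp\pi}=12.89$ and $g_{\Lambda\Sigma\pi}=11.46$.

The $\Sigma\to N\pi$ $P$ wave has almost pure isospin $1/2$, so $gp$ has the same sign for the two $\Sigma^+$ cuts. The $\Delta I=1/2$ rule equates the amplitudes for $\Sigma^0\to p\pi^-$ and $\Sigma^+\to p\pi^0$. Cuts with two neutral particles do not contribute in this approximation. Since $\Sigma\pi$ is closed, both $\Xi^0$ amplitudes are real.

As a check, our $\Sigma^+$ totals $({\rm Im}\,a,{\rm Im}\,b)=(-2.79,1.73)$~MeV agree, up to the overall sign, with the relativistic result $(2.84,-1.83)$~MeV of Ref.~\cite{HTV}. The signs of ${\rm Im}\,a\,{\rm Im}\,b$ for $\Sigma^+$, $\Lambda$ and $\Xi^-$ agree with Ref.~\cite{JLMS}. The large values of ${\rm Im}\,b$ are governed by the Kroll--Ruderman term, while ${\rm Im}\,a$ is more sensitive to the omitted anomalous moments and resonances. We estimate their uncertainties at 10\% and 50\%, respectively. These estimates are not included in any $\chi^2$ below.

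\medskip
\noindent{\bf \textit{Global analysis and discussion} }
Real and imaginary parts do not interfere in Eq.~\eqref{def}, so their relative sign is not needed. With $I=({\rm Im}\,a)^2+({\rm Im}\,b)^2$, $K=2\,{\rm Im}\,a\,{\rm Im}\,b$ and $\kappa=e^2G_F^2k^3\tau_i/\pi$,
\begin{equation}
{\cal B}=\kappa\left(|R|^2+I\right),\qquad
\alpha_\gamma=\frac{2R_aR_b+K}{|R|^2+I}.
\label{obs}
\end{equation}
These expressions contain four parameters. We first take $X$ and $Y$ to be parallel, that is $\varepsilon_a=\varepsilon_b\equiv\varepsilon$, and test this afterwards. A similar assumption on parity ratios is made in Ref.~\cite{Chen}. The remaining parameters are
\begin{equation}
x=|X|,\qquad y=|Y|,\qquad \alpha_0=2X_aX_b/x^2,
\end{equation}
and $2R_aR_b=\alpha_0|R|^2$ in every channel. The antiparallel choice is not connected to the Hara limit by small breaking, and it would give ${\cal B}(\Sigma^+\to p\gamma)\simeq8\times10^{-3}$.

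For a direct comparison we use exactly the ten inputs of Ref.~\cite{Chen}, listed in Table~\ref{tab:data}. The four $\Xi^0$ entries alone give $x=36.5(1.2)$~MeV, $y=18.5(5)$~MeV and $\alpha_0=-0.74(4)$. Equation~\eqref{obs} then predicts
\begin{align}
\Sigma^+\to p\gamma&:& 10^3{\cal B}&=0.95(13),& \alpha_\gamma&=-0.75(4),\notag\\
\Lambda\to n\gamma&:& 10^3{\cal B}&=0.80(4),& \alpha_\gamma&=-0.35(2),\notag\\
\Xi^-\to\Sigma^-\gamma&:& 10^3{\cal B}&=0.123,& \alpha_\gamma&=+0.14,
\label{pred}
\end{align}
with errors from those four inputs only. All six values agree with experiment within $1.7\sigma$. In particular, the rate and asymmetry of $\Sigma^+\to p\gamma$ are obtained without using any data on that decay.

\begin{table*}[t]
\caption{The data used in Ref.~\cite{Chen}, the eight-parameter fit of that work, and our three-parameter fit. Branching fractions are in units of $10^{-3}$. Our errors here are fit errors only. The $\Xi^-$ entries do not depend on the fit parameters.}
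\label{tab:data}
\begin{ruledtabular}
\begin{tabular}{lcccc}
Observable & Exp & Ref.~\cite{Chen} & This work & Pull\\
\hline
${\cal B}(\Sigma^+\to p\gamma)$ & $0.996(28)$ & $0.996(28)$ & $0.993(27)$ & $-0.11$\\
$\alpha_\gamma(\Sigma^+\to p\gamma)$ & $-0.69(5)$ & $-0.685(35)$ & $-0.720(32)$ & $-0.60$\\
${\cal B}(\Lambda\to n\gamma)$ & $0.832(66)$ & $0.831(66)$ & $0.787(20)$ & $-0.68$\\
$\alpha_\gamma(\Lambda\to n\gamma)$ & $-0.16(11)$ & $-0.17(11)$ & $-0.334(13)$ & $-1.58$\\
${\cal B}(\Sigma^0\to n\gamma)$ & -- & $3.7(3.0)\times10^{-7}$ & $4.52(13)\times10^{-9}$ & --\\
$\alpha_\gamma(\Sigma^0\to n\gamma)$ & -- & $-0.685(35)$ & $-0.54(3)$ & --\\
${\cal B}(\Xi^0\to\Lambda\gamma)$ & $1.24(7)$ & $1.241(70)$ & $1.236(61)$ & $-0.06$\\
$\alpha_\gamma(\Xi^0\to\Lambda\gamma)$ & $-0.72(5)$ & $-0.746(36)$ & $-0.709(34)$ & $0.22$\\
${\cal B}(\Xi^0\to\Sigma^0\gamma)$ & $3.69(24)$ & $3.68(24)$ & $3.77(11)$ & $0.33$\\
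$\alpha_\gamma(\Xi^0\to\Sigma^0\gamma)$ & $-0.807(96)$ & $-0.716(33)$ & $-0.709(34)$ & $1.02$\\
${\cal B}(\Xi^-\to\Sigma^-\gamma)$ & $0.127(23)$ & $0.127(23)$ & $0.123$ & $-0.16$\\
$\alpha_\gamma(\Xi^-\to\Sigma^-\gamma)$ & $1.0(1.3)$ & $-0.716(33)$ & $+0.136$ & $-0.66$\\
\hline
Free parameters & & $8$ & $3$ & \\
$\chi^2/\mathrm{d.o.f.}$ & & $1.96/2=0.98$ & $5.01/7=0.72$ &
\end{tabular}
\end{ruledtabular}
\end{table*}

For the global fit we minimize $\chi^2=\sum_nr_n^2$, where the pulls are $r_n=({\rm theory}-{\rm data})/{\rm error}$. The minimum lies at
\begin{align}
x&=36.89(52)~{\rm MeV},& y&=18.43(46)~{\rm MeV},\notag\\
\alpha_0&=-0.709(34),& \chi^2&=5.0 .
\label{fit}
\end{align}
This can be verified by substitution into Eq.~\eqref{obs}, which gives the pulls in Table~\ref{tab:data}. In the variables $(x,y,\alpha_0)$ one finds $\sum_nr_n\partial_jr_n\simeq(-0.06,0.08,0.2)$ and
\begin{equation}
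\sum_n\partial_jr_n\,\partial_lr_n=
\begin{pmatrix}13.88&-13.37&0.63\\-13.37&17.68&-1.02\\0.63&-1.02&867\end{pmatrix}.
\end{equation}
A further Newton step changes $\chi^2$ by less than $0.01$, and the inverse matrix gives the quoted errors. The fit of Ref.~\cite{Chen} reaches a $\chi^2$ lower by three units with five more parameters. The Akaike criterion $\chi^2+2N_{\rm par}$ is $11$ here and $18$ there.

To test parallelism, give $X$ and $Y$ separate asymmetries $\alpha_X$ and $\alpha_Y$. To first order in their difference the rates are unchanged, and $\alpha_0$ is replaced by
\begin{equation}
\frac{x\alpha_X-y\alpha_Y}{x-y}\quad(\Sigma^+),\qquad
\frac{3y\alpha_Y-x\alpha_X}{3y-x}\quad(\Lambda).
\end{equation}
The resulting linear fit to the four asymmetries gives $\alpha_X-\alpha_Y=0.01(4)$ and lowers $\chi^2$ by only $0.04$. The four-parameter model, which uses only assumptions (i) and (ii), therefore has $\chi^2/\mathrm{d.o.f.}=0.83$ and selects the parallel configuration by itself.

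The fitted breaking parameter is
\begin{equation}
\varepsilon=\frac{x-y}{x+y}=0.334(7).
\end{equation}
This is of ordinary size. Negative-parity poles at an excitation energy $\Omega\simeq570$~MeV weight $X_b$ and $Y_b$ by $1/(\Omega\mp\Delta)$, which gives $\varepsilon_b=\Delta/\Omega\simeq1/3$ for $\Delta\simeq190$~MeV~\cite{Gavela,Zen97,Zen06}. That $\varepsilon_a$ takes the same value is an empirical finding, which we have not derived. We also note that the observables are symmetric under ${\rm Re}\,a\leftrightarrow{\rm Re}\,b$, so the fit does not determine which of the two is larger.

The pattern of the data now has a simple origin. The three modes with little absorptive strength share the asymmetry $\alpha_0$. In $\Lambda\to n\gamma$ the $p\pi^-$ cut supplies three quarters of the rate and dilutes the asymmetry. Without it, Eq.~\eqref{fit} would give ${\cal B}=0.19\times10^{-3}$ and $\alpha_\gamma=-0.71$. This is why the relations~\eqref{sum} fail if they are applied to the full amplitudes. The decay $\Xi^-\to\Sigma^-\gamma$ has no $W$ exchange and is saturated by its $\Lambda\pi^-$ cut, whose importance was recognized in Ref.~\cite{Kogan}.

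We have examined three variations of the analysis.

(a) Averaging the BESIII $\Xi^0\to\Sigma^0\gamma$ results with the earlier world averages~\cite{PDG} gives $10^3{\cal B}=3.38(9)$ and $\alpha_\gamma=-0.72(5)$. Then $\chi^2=11.4$ at $(x,y,\alpha_0)=(35.70,17.51,-0.704)$.

(b) Assumption (i) does not fix recoil factors. Imposing it on $(M_i+M_f)R$ multiplies each $R$ in Table~\ref{tab:amp} by $(M_{\Xi^0}+M_{\Sigma^0})/(M_i+M_f)$. Then $\chi^2=14.0$ at $(33.70,17.87,-0.705)$.

(c) Raising or lowering all imaginary parts by 10\%, without refitting, gives $\chi^2=6.7$ or $12.5$.

For seven degrees of freedom, each variation has a $p$ value of at least $0.05$ with no theory error assigned. The spread shows that the very low $\chi^2$ in Eq.~\eqref{fit} is partly fortuitous. We regard Eq.~\eqref{sum} as tested at the level of 10--20\% in the amplitudes. Assumption (i) is a hypothesis about the total real part. The dispersive parts of individual chiral loops~\cite{JLMS,Shi} need not obey it.

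Including the estimated uncertainties of the imaginary parts and of the $\Sigma^0$ lifetime, but not violations of (i) and (ii), we predict
\begin{align}
\alpha_\gamma(\Xi^-\to\Sigma^-\gamma)&=+0.14(7),\notag\\
\alpha_\gamma(\Lambda\to n\gamma)&=-0.33(9),\notag\\
\alpha_\gamma(\Sigma^0\to n\gamma)&=-0.54(6),\notag\\
{\cal B}(\Sigma^0\to n\gamma)&=4.5(5)\times10^{-12}.
\end{align}

The first of these differs sharply from the value $-0.716(33)$ of Ref.~\cite{Chen}. This disagreement does not depend on our model for the real parts. Applying the usual unitarity bound to each photon helicity gives, for any $R$,
\begin{equation}
{\cal B}\,(1\pm\alpha_\gamma)=\kappa|a\pm b|^2\ge\kappa\,(I\pm K).
\end{equation}
For $\Xi^-\to\Sigma^-\gamma$, Table~\ref{tab:amp} then implies
\begin{equation}
{\cal B}\,(1+\alpha_\gamma)\ge1.40\times10^{-4}.
\end{equation}
The right-hand side becomes $1.07\times10^{-4}$ if both imaginary parts are lowered by their estimated uncertainties. The fit of Ref.~\cite{Chen} gives $0.36(8)\times10^{-4}$, which would require the Born term to overestimate the absorptive amplitude by a factor of two. Earlier loop calculations also found a small asymmetry: $-0.13(7)$ in Ref.~\cite{Singer}, and a value between $-0.18$ and $0.38$ in Ref.~\cite{Shi}. A measurement with an error of $0.2$ would separate our prediction from that of Ref.~\cite{Chen} by about $4\sigma$.

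\medskip
\noindent{\bf \textit{Summary} }
Two diquark transitions for the real parts, together with pion rescattering for the imaginary parts, account for all measured weak radiative decays of the octet hyperons. On the same ten data points, the number of free parameters falls from eight to three and $\chi^2/\mathrm{d.o.f.}$ falls from $0.98$ to $0.72$. Hara's theorem holds in the symmetry limit, and the required $SU(3)$ breaking is about one third.

The rates and asymmetries of $\Sigma^+\to p\gamma$ and $\Lambda\to n\gamma$ follow from the $\Xi^0$ modes and nonleptonic data, and those of $\Xi^-\to\Sigma^-\gamma$ need no radiative input at all. The most direct tests are a small positive asymmetry in $\Xi^-\to\Sigma^-\gamma$ and an asymmetry near $-0.33$ in $\Lambda\to n\gamma$.

\end{document}
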